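\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sone}{{\mathbb S}^1}
\newcommand{\hs}{\R^3_+}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Inverse scattering with random impedance]{Inverse scattering in half-space with random impedance: sharp frequency scaling and recovery of the anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider acoustic scattering in a half-space with Robin coefficient $k^{-p}\lambda$, where $k$ is the wave number and $\lambda$ is a Gaussian field whose covariance is a pseudodifferential operator of order $-2-2\epsilon$. For $p>\epsilon+\frac12$, Helin, Lassas and P\"aiv\"arinta showed that the frequency average of the intensity scattered by one realization converges to an integral transform of the principal symbol. We prove this for all $p>-1$ and almost every receiver, and show that it can fail for each $p\le-1$. If also $p>-\frac12-\frac\epsilon4$, there are no exceptional receivers. This settles the frequency-independent case $p=0$, which they left open. We also show that data near backscattering determine an anisotropic principal symbol in all visible directions, and determine it completely if it is analytic in the direction.
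\end{abstract}

\maketitle

\section{Introduction}

A point source at $y$ in the half-space $\hs=\R^2\times(0,\infty)$ generates a time-harmonic field $u=u(\cdot\,;y,k)$, the outgoing solution of
\begin{equation}\label{eq:problem}
(\Delta+k^2)u=-\delta_y\quad\text{in }\hs,\qquad
\frac{\p u}{\p x_3}+\lambda_ku=0\quad\text{on }\{x_3=0\}.
\end{equation}
We take $\lambda_k=k^{-p}\lambda$, where $\lambda$ is one realization of a real, compactly supported Gaussian field. Its covariance operator has principal symbol $b(z,\xi/|\xi|)|\xi|^{-2-2\epsilon}$ with $\epsilon>0$. The choice $p=0$ gives a Robin coefficient independent of the frequency, and $p=-1$ gives an acoustic admittance independent of the frequency. The inverse problem is the following: \emph{does the scattered intensity of a single realization, averaged over $k$, determine the function $b$?}

This problem was posed by Helin, Lassas and P\"aiv\"arinta \cite{HLP}, after the work of Lassas, P\"aiv\"arinta and Saksman \cite{LPS} on random potentials in the plane. The results of \cite{HLP} have two limitations. First, they require $p>\epsilon+\frac12$, which makes multiple scattering negligible by an operator norm bound. The case $p=0$ is left open in \cite[Remark 7.3]{HLP}. Second, an anisotropic $b$ is recovered only in part. For instance, if $b(z,\theta)$ is a quadratic form in $\theta$, one of its three coefficients has to be known in advance.

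Later work on recovery from a single realization has dealt mostly with microlocally isotropic potentials and sources. Caro, Helin and Lassas \cite{CHL} solved the non-linear backscattering problem for Schr\"odinger potentials in $\R^3$ with covariance of order $-3$. Elastic and biharmonic waves are treated in \cite{LLW,LW} and stability in \cite{WXZ}; see also the survey \cite{Ma}. We know of no later result that removes either limitation for \eqref{eq:problem}.

Theorems \ref{thm:data} and \ref{thm:sharp} below show that, for every $\epsilon>0$, the single scattering formula for the averaged intensity is valid exactly in the range $p>-1$. In part of this range we obtain it only for almost every receiver. This suffices for Theorem \ref{thm:aniso}, which recovers the anisotropy by placing the receiver near the source instead of at the source.

The proof separates the waves that travel along the boundary from the others. The others have a convergent Born series, whose terms we estimate through their Wiener chaos expansions. For $p<-\frac12$ the waves along the boundary are not a small perturbation. We bound the power they radiate, averaged in $k$, by moving $k$ into the complex plane. This step uses exponential weights in the manner of Combes and Thomas \cite{CT}, and is a frequency domain version of the classical energy estimate on a spacelike surface.

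The paper is arranged as follows. Section \ref{sec:statement} states the results and Section \ref{sec:field} collects facts about the random field. Section \ref{sec:forward} contains the deterministic estimates and Section \ref{sec:born} the probabilistic ones. In Section \ref{sec:conv} we prove the convergence of the measurement and its failure for $p\le-1$. The inverse problem is solved in Section \ref{sec:recover}.

\section{Statement of the results}\label{sec:statement}

We identify the boundary with $\R^2$ and write $x=(x',x_3)$ and $\xi^0=\xi/|\xi|$. We use the pairings $\la f,g\ra=\int_{\R^2}fg$ and $(f,g)=\la f,\bar g\ra$. An unmarked norm is that of $L^2(\R^2)$, or the corresponding operator norm. Throughout, $D\subset\R^2$ is bounded and open, and $B\supset\overline D$ is an open disc centered at the origin. The model and the measurement are those of \cite{HLP}.

\begin{definition}
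Let $\lambda$ be a real centered Gaussian field supported in $\overline D$. It is \emph{microlocally anisotropic of order} $\epsilon>0$ if its covariance $C_\lambda$ is a classical pseudodifferential operator with principal symbol
\[
a(z,\xi)=b(z,\xi^0)|\xi|^{-2-2\epsilon},\qquad b\in C^\infty_0(\R^2\times\Sone).
\]
We call $b$ the \emph{local strength}. The field is \emph{microlocally isotropic} if $b=b(z)$.
\end{definition}

Since $\lambda$ is real, $b(z,\cdot)$ is even. Let $g_k(x)=e^{ik|x|}/(4\pi|x|)$. The scattered field is
$u_s(x;y,k)=u(x;y,k)-g_k(x-y)-g_k((x',-x_3)-y)$.

\begin{definition}
The \emph{measurement} is $m(x,y)=\lim_{K\to\infty}m_K(x,y)$, where
\[
m_K(x,y)=\frac1{K-1}\int_1^Kk^{2(1+\epsilon+p)}|u_s(x;y,k)|^2\,dk .
\]
A pair $(x,y)\in\hs\times\hs$ is \emph{admissible} if its point of specular reflection, $(y_3x'+x_3y')/(x_3+y_3)$, lies outside $\overline D$.
\end{definition}

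This point is the only critical point of $\phi(z)=|x-z|+|y-z|$ on $\R^2$. It lies on the segment $[x',y']$, all of which is required to avoid $\overline D$ in \cite{HLP}. On admissible pairs we define the smooth function
\begin{equation}\label{eq:m0}
m_0(x,y)=\frac1{16\pi^4}\int_{\R^2}\frac{a(z,\nabla\phi(z))}{|x-z|^2|y-z|^2}\,dz .
\end{equation}

\begin{theorem}\label{thm:data}
Let $\lambda$ be microlocally anisotropic of order $\epsilon>0$, and let $p>-1$.
\begin{itemize}
\item[(i)] Fix $y\in\hs$. Almost surely, $m_K(\cdot,y)\to m_0(\cdot,y)$ almost everywhere and in $L^1_{loc}$ on the set of $x$ for which $(x,y)$ is admissible.
\item[(ii)] Suppose also that $p>-\frac12-\frac\epsilon4$. Then for every admissible pair, $m(x,y)=m_0(x,y)$ almost surely. In particular, for $x'\notin\overline D$ the backscattering measurement $m(x,x)$ is almost surely equal to
\begin{equation}\label{eq:n0}
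n_0(x)=\frac1{2^{6+2\epsilon}\pi^4}\int_{\R^2}\frac{b(z,(z-x')^0)}{|z-x'|^{2+2\epsilon}\,|z-x|^{2-2\epsilon}}\,dz .
\end{equation}
\end{itemize}
\end{theorem}

Part (ii) includes $p=0$ for every $\epsilon$, and all $p>-1$ when $\epsilon\ge2$. The weight in \eqref{eq:n0} differs from the one in \cite[Thm.\ 2.4]{HLP}. It contains a power of $|\nabla\phi|=2|z-x'|/|z-x|$, which is not constant. We therefore derive the single scattering asymptotics and the uniqueness results anew.

The range of $p$ cannot be enlarged for any $\epsilon$.

\begin{theorem}\label{thm:sharp}
Let $\epsilon>0$ and $p\le-1$. Let $y\in\hs$, and let $W\subset\hs$ be a closed ball such that $(x,y)$ is admissible for all $x\in W$. There is a microlocally isotropic field of order $\epsilon$ such that, with positive probability,
\[
\limsup_{K\to\infty}\int_Wm_K(x,y)\,dx<\int_Wm_0(x,y)\,dx .
\]
\end{theorem}

By Fatou's lemma, both kinds of convergence in Theorem \ref{thm:data}(i) then fail.

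Now let $U\subset\hs$ be a non-empty open set whose projection $U'$ to the boundary does not meet $\overline D$. For $p>-1$, Theorem \ref{thm:data}(i) and Fubini's theorem show that almost surely $m=m_0$ at almost every admissible pair in $U\times U$. Since $m_0$ is continuous, a single realization determines it at all these pairs. Define the set of \emph{visible} points and directions by
\[
\Sigma_U=\{(z,\pm(z-y')^0)\;:\;z\in\overline D,\ y'\in U'\}.
\]

\begin{theorem}\label{thm:aniso}
The values of $m_0$ in any neighbourhood of the diagonal of $U\times U$ determine $b$ on $\Sigma_U$. They determine $b$ everywhere in each of the following cases:
\begin{itemize}
\item[(a)] $b(z,\cdot)$ is real-analytic for every $z$;
\item[(b)] every line that meets $\overline D$ also meets $U'$.
\end{itemize}
Conversely, if $U'$ is convex, then $m_0|_{U\times U}$ depends only on $b|_{\Sigma_U}$.
\end{theorem}

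Condition (a) follows from the standing assumption (A2) of \cite{HLP}. Thus every local strength allowed there is fully recovered, from an arbitrarily small $U$. Some data off the diagonal are needed for this.

\begin{theorem}\label{thm:back}
The backscattering data $n_0|_U$ determine an isotropic local strength. On the other hand, there are two fields with different local strengths, both quadratic forms in $\theta$, that have the same $n_0$.
\end{theorem}

The first assertion is \cite[Thm.\ 2.5]{HLP} for the weight in \eqref{eq:n0}. The second uses an explicit element of the null space described in \cite[Thm.\ 7.2]{HLP}.

\section{Properties of the random field}\label{sec:field}

\subsection{Covariance and regularity}

\begin{lemma}\label{lem:field}
Let $c_\lambda$ be the kernel of $C_\lambda$.
\begin{itemize}
\item[(a)] The function $(\p_z+\p_{z'})^\gamma c_\lambda(z,z')$ is bounded for every $\gamma$.
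\item[(b)] $0\le C_\lambda\le C(1-\Delta)^{-1-\epsilon}$.
\item[(c)] For $0\le s<\min(\epsilon,1)$, all moments of $\|\lambda\|_{C^s}$ are finite.
\item[(d)] If $\alpha\in C_0^\infty$ and $\nabla\phi\ne0$ on $\supp\alpha$, then
$C_\lambda(\alpha e^{ik\phi})=k^{-2-2\epsilon}e^{ik\phi}\alpha_k$, where $\alpha_k=a(z,\nabla\phi)\alpha+O(k^{-1})$ in $C^\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $c_\lambda(z,z')=(2\pi)^{-2}\int e^{i(z-z')\cdot\xi}\sigma(z,\xi)\,d\xi$ with $\sigma\in S^{-2-2\epsilon}_{1,0}$. Each $\p_z^\gamma\sigma$ is integrable in $\xi$, which gives (a). Part (b) is the Sobolev continuity of $C_\lambda$. It implies $\E|\lambda(z)-\lambda(z')|^2\le C_s|z-z'|^{2s}$, and (c) follows from the theorems of Kolmogorov and Fernique. Part (d) is the fundamental asymptotic expansion lemma \cite[Ch.\ VIII]{Taylor}.
\end{proof}

\subsection{Examples}\label{sec:examples}

Let $\chi\in C_0^\infty(D)$ be real, and let $b_1(z,\theta)>0$ be smooth and even in $\theta$. Apply to white noise an operator with a real symbol that is even in $\xi$ and equals $\chi b_1^{1/2}|\xi|^{-1-\epsilon}$ for $|\xi|\ge1$. The result is a field with local strength $\chi^2b_1$.

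Both examples of \cite[Sec.\ 3.2]{HLP} satisfy condition (a) of Theorem \ref{thm:aniso}. For a directional derivative of an isotropic field, $b(z,\cdot)$ is a quadratic form. For fractional Brownian motion composed with a diffeomorphism, it is a multiple of a negative power of a positive definite quadratic form. The second example is not covered by the uniqueness theorems of \cite{HLP}.

\section{The forward problem}\label{sec:forward}

\subsection{The boundary equation}

Put $\beta=-p$ and $V=k^\beta\lambda$. For $x\in\hs$ let $e_x(z)=2g_k(x-z)$, $z\in\R^2$. Let $S=S_k$ be convolution with $2g_k$ on $\R^2$. It is the Fourier multiplier
\[
s_k(\xi)=(|\xi|^2-k^2)^{-1/2}\ \ (|\xi|>k),\qquad s_k(\xi)=i(k^2-|\xi|^2)^{-1/2}\ \ (|\xi|<k).
\]
The single layer potential $x\mapsto\la e_x,\vp\ra$ is outgoing. On the boundary it equals $S\vp$, and its $x_3$-derivative equals $-\vp$. Hence, as in \cite[Thm.\ 4.7]{HLP},
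\begin{equation}\label{eq:density}
u_s(x;y,k)=\la e_x,\vp_y\ra,\qquad \vp_y=Ve_y+VS\vp_y .
\end{equation}
The power radiated by a density $\vp\in L^1\cap L^2$ is measured by the seminorm
\[
[\vp]^2=\im(S\vp,\vp)=\frac1{4\pi^2}\int_{|\xi|<k}\frac{|\hat\vp(\xi)|^2}{\sqrt{k^2-|\xi|^2}}\,d\xi .
\]
Since $V$ is real, we have the optical theorem:
\begin{equation}\label{eq:optical}
\vp=f+VS\vp\quad\Longrightarrow\quad[\vp]^2=\im(S\vp,f).
\end{equation}
If $f=0$, then $\vp$ has compact support and $\hat\vp$ vanishes on a disc, so $\vp=0$. As $VS$ is compact on $L^1\cap L^2$, the operator $1-VS$ is invertible there for each $k>0$, and the inverse is continuous in $k$. The operator $T=(1-VS)^{-1}V$ is symmetric for $\la\cdot,\cdot\ra$, and $\vp_y=Te_y$.

Until Section \ref{sec:failure} we assume $\beta<1$. We let $K\le k\le2K$, choose $r$ with $\max(0,2\beta-1)<r<1$, and put
\[
\rho=K^r,\qquad \ell=(K\rho)^{-1/2},\qquad \delta=\tfrac{1+r}2-\beta>0,
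\]
so that $K^\beta\ell=K^{-\delta}$. In this section $\lambda$ is any real function supported in $\overline D$ with $\|\lambda\|_\infty\le R$. Constants may depend on $R$, and $K$ is large in terms of $R$.

Fix $\chi_0\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\Pi$ be the multiplier $\chi_0((|\xi|-k)/\rho)$, which is supported in the glancing annulus
$\mathcal G=\{||\xi|-k|\le2\rho\}$. Put $S^0=S(1-\Pi)$.

\begin{lemma}\label{lem:mult}
We have $\|S^0\|\le C\ell$, and $\|S^0\|_{L^4\to L^4}\le C_\eta K^\eta\ell$ for all $\eta>0$. The convolution kernel $\kappa$ of $S^0$ satisfies
\begin{equation}\label{eq:kernel}
\int|z|^j|\p_k^l\kappa(z)|\,dz\le C_{jl}K\rho^{-2-j-l},\qquad j,l\ge0,
\end{equation}
and so does the kernel of $\rho^{-1}\Pi$.
\end{lemma}

\begin{proof}
On $|\xi|\le8K$, the derivatives of order $n$ in $(\xi,k)$ of the symbol of $S^0$ are $O(\ell\rho^{-n})$, and $\ell\le\rho^{-1}$. For this part, and for $\rho^{-1}\Pi$, the bound \eqref{eq:kernel} follows from Plancherel's theorem and the inequality $\|h\|_{L^1}\le C\rho^{-1}\|(1+\rho|z|)^2h\|$. A dyadic piece $|\xi|\sim N\ge4K$ contributes $O(N^{-1-j-l})$.

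For the $L^4$ bound we use C\'ordoba's theorem \cite{Cordoba}: if $h$ ranges over a bounded subset of $C_0^\infty(\R)$ and $t>0$ is small, the multiplier $h((|\xi|-1)/t)$ has norm $O(|\log t|^{1/4})$ on $L^4(\R^2)$. After scaling, the piece of $S^0$ on which $||\xi|-k|\sim2^j\rho\le ck$ has norm $O(2^{-j/2}\ell\log K)$. What remains has a kernel of $L^1$ norm $O(1/K)$.
\end{proof}

Thus $\|VS^0\|\le CK^{-\delta}$, and the non-glancing Born series
\begin{equation}\label{eq:phi0}
\vp^0_y=\sum_{n\ge1}(VS^0)^{n-1}Ve_y
\end{equation}
converges. Since $(1-VS)(\vp_y-\vp_y^0)=VS\Pi\vp_y^0$, we have
\begin{equation}\label{eq:split}
\vp_y-\vp_y^0=TS\Pi\vp_y^0=(1-VS)^{-1}\Pi\vp_y^0-\Pi\vp_y^0 .
\end{equation}

\subsection{The near field and the radiated power}

The next lemma does not involve $V$.

\begin{lemma}\label{lem:near}
Let $W\subset\hs$ be compact. For $k\ge1$ and $\vp\in L^2(B)$,
\[
\|\la e_x,\vp\ra\|_{L^2(W,dx)}\le Ck^{-1/2}[\vp]+Ce^{-ck}\|\vp\| .
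\]
\end{lemma}

\begin{proof}
Let $R_1$ be the radius of $B$, and put
$\zeta(z)=\frac k\pi\int_{|v|<R_1+1}e^{-k(z-v)^2}dv$.
This entire function satisfies $|1-\zeta|\le e^{-k}$ on $B$, $\zeta(z)\le e^{-k(|z|-R_1-1)^2}$ for $|z|\ge R_1+1$, and $|\zeta(z+iv)|\le e^{k|v|^2}\zeta(z)$.

The function $z\mapsto|x-z|$ extends holomorphically to the points $z+iv$ with $|v|\le x_3/2$. Its imaginary part there is at most
$|v||z-x'|(|z-x'|^2+\frac34x_3^2)^{-1/2}$ in modulus. This is at most $|v|$ everywhere, and at most $\theta|v|$ for $|z|\le R_1+2$, where $\theta<1$ depends only on $W$ and $B$. Shifting the contour by $-it\xi^0$, with $t>0$ small and fixed, gives
\[
|\widehat{\zeta e_x}(\xi)|\le Ce^{-t|\xi|+kt^2}\big(e^{\theta kt}+e^{kt-k/2}\big)\le Ce^{-c|\xi|},\qquad|\xi|\ge k .
\]
Let $\vp_1$ be the part of $\vp$ with frequencies in $|\xi|<k$. It follows that
\[
\la e_x,\vp\ra=\int_{|z|\le R_1+2}e_x\,\zeta\vp_1\,dz+O(e^{-ck}\|\vp\|).
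\]
For fixed $x_3>0$ the matrix $\p_{x'}\p_z|x-z|$ is invertible. By H\"ormander's theorem \cite{Hor}, an oscillatory integral operator on $\R^2$ with such a phase and a smooth compactly supported amplitude has $L^2$ norm $O(1/k)$. Finally, $\|\zeta\vp_1\|^2\le\|\vp_1\|^2\le k[\vp]^2$.
\end{proof}

The norm of $(1-VS)^{-1}$ may be very large. The next bound shows that the last term in Lemma \ref{lem:near} is nevertheless harmless.

\begin{lemma}\label{lem:subexp}
If $f\in L^2(B)$ and $\vp=f+VS\vp$, then $\|\vp\|\le4\|f\|+e^{C\rho}[\vp]$.
\end{lemma}

\begin{proof}
We may assume $\|\vp\|=1$ and $\|f\|\le\frac14$. Since $\|VS^0\|\le\frac14$, we get
$\frac12\le\|VS\Pi\vp\|\le CK^2\sup_{\mathcal G}|\hat\vp|$.
Let $\mu=\sup_{|\xi|\le k}|\hat\vp|$. Both $\hat\vp$ and $\nabla\hat\vp$ are bounded, so
$\mu^4\le C\int_{|\xi|<k}|\hat\vp|^2\le Ck[\vp]^2$.
For $\theta\in\Sone$, the function $t\mapsto\hat\vp((k+\rho t)\theta)$ is holomorphic and bounded by $e^{C\rho}$ in $|t|<4$, and it is bounded by $\mu$ on $[-2,0]$. The two-constants theorem gives $\sup_{\mathcal G}|\hat\vp|\le e^{C\rho}\mu^c$ with an absolute $c>0$. Hence $[\vp]\ge e^{-C\rho}$.
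\end{proof}

\subsection{The frequency average of the radiated power}

\begin{proposition}\label{prop:sum}
Let $r\ge\beta$, and let $\tau:\R^2\to\R$ be bounded with Lipschitz constant $\theta<1$. There is $\gamma=\gamma(\theta)>0$ such that, for every interval $I\subset[K,2K]$ of length $\rho$ and every $F\in L^1\cap L^2$,
\[
\int_I\big[(1-VS)^{-1}(e^{ik\tau}F)\big]^2\,dk\le C(\rho/K)^\gamma\|F\|^2 .
\]
\end{proposition}

\begin{proof}
We extend $S$ and $V=k^\beta\lambda$ holomorphically to $k=k_1+i\sigma$, where $K/2\le k_1\le3K$ and $0<\sigma\le\rho$. For an operator $P$ write $\widetilde P=e^{-ik\tau}Pe^{ik\tau}$.

\emph{Step 1: the free operator.} Fix $\theta<\theta_1<1$. If $\re\zeta=0$, the norm of $e^{\zeta\tau}Se^{-\zeta\tau}$ is $\sup|s_k|\le C(K\sigma)^{-1/2}$. If $\re\zeta=\sigma/\theta_1$, its kernel is dominated by $e^{-(1-\theta/\theta_1)\sigma|z-z'|}/|z-z'|$, so the norm is at most $C/\sigma$. The three lines theorem gives
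\[
\|\widetilde S\|\le C\sigma^{-1}(\sigma/K)^\gamma,\qquad\gamma=(1-\theta_1)/2 .
\]

\emph{Step 2: an energy estimate.} Let $\vp=f+VS\vp$ in $L^2$, and let $u\in H^1(\hs)$ be the single layer potential of $\vp$. Put $w=e^{\sigma\tau(x')}u$. Testing the equation for $u$ against $e^{2\sigma\tau}\bar u$ gives
\begin{multline*}
\int_{\hs}\Big(|\nabla w|^2-(k^2+\sigma^2|\nabla\tau|^2)|w|^2+2i\sigma\im(\bar w\,\nabla\tau\cdot\nabla w)\Big)dx\\
=\int_{\R^2}\big(V|w|^2+e^{\sigma\tau}f\bar w\big)\,dz .
\end{multline*}
Let $X$ and $Y$ be the norms of $w$ and $\nabla w$ in $L^2(\hs)$. Let $Z$ be the norm of the trace of $w$, and put $N=\|e^{\sigma\tau}f\|$ and $E=k_1^2X^2+Y^2$. Then $Z^2\le2XY\le E/k_1$. Since $|\im V|\le C\sigma K^{\beta-1}$, the real and imaginary parts yield
\[
Y^2\le k_1^2X^2+CK^{\beta-1}E+NZ,\qquad
2k_1^2X^2\le(\theta+CK^{\beta-1})E+k_1NZ/\sigma .
\]
Adding them gives $E\le(\theta+CK^{\beta-1})E+2k_1NZ/\sigma$. As $\beta<1$ and $\theta<1$, we conclude that $Z\le CN/\sigma$. In particular $1-VS$ is injective, hence invertible, and $G=S(1-VS)^{-1}$ satisfies $\|\widetilde G\|\le C/\sigma$. Now $G=S+SVG$ and Step 1 give
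\begin{equation}\label{eq:G}
\|\widetilde G\|\le C\sigma^{-1}(\sigma/K)^\gamma(1+K^\beta/\sigma).
\end{equation}

\emph{Step 3: moving the contour.} The function $H(k)=(\widetilde GF,F)$ is holomorphic for $\sigma>0$ and continuous up to the real axis. There $\im H$ is the integrand of the proposition, by \eqref{eq:optical}. Let $k_0$ be the midpoint of $I$ and put $h(k)=(1-(k-k_0)^2/\rho^2)^2$. Then
\[
\int_I\im H\,dk\le2\,\Big|\int_{k_0-\rho}^{k_0+\rho}hH\,dk\Big| .
\]
Replace the path by the two segments that join $k_0\pm\rho$ to $k_0+i\rho$. On them $|h|\le C\sigma^2/\rho^2$. By \eqref{eq:G}, the integral is at most $C(\rho/K)^\gamma(1+K^\beta/\rho)\|F\|^2$.
\end{proof}

\subsection{An estimate at a fixed frequency}

\begin{proposition}\label{prop:T}
If $\|\lambda\|_{C^r}\le R$, then $\|T\|\le CK^{1/2}\rho^{3/2}$.
\end{proposition}

\begin{proof}
Let $V_1$ be a mollification of $V$ at scale $1/K$. It is supported in $B$, and
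\begin{equation}\label{eq:moll}
\|V-V_1\|_\infty+K^{-1}\|\nabla V_1\|_\infty\le CK^{\beta-r}=CK^{-\delta}(K/\rho)^{1/2}.
\end{equation}
Let $f\in C_0^\infty(B)$ and $\vp=f+V_1S\vp$. Then $\vp$ is smooth. Let $u$ be its single layer potential, and put $v=S\vp$ and
$X=\|v\|_{L^2(B)}+K^{-1}\|\nabla v\|_{L^2(B)}$.

With $Mu=x\cdot\nabla u+u-ik|x|u$, the Morawetz--Ludwig identity \cite{ML} for solutions of the Helmholtz equation reads
\[
|\nabla u-ikux^0|^2=\nabla\cdot\big(2\re(\overline{Mu}\,\nabla u)+(k^2|u|^2-|\nabla u|^2)x\big).
\]
For outgoing $u$ the radial component of this vector field is $O(|x|^{-3})$, so there is no flux at infinity. Therefore
\begin{align*}
\int_{\hs}|\nabla u-ikux^0|^2dx&=2\re\int_{\R^2}\overline{Mu}\,(V_1v+f)\,dz\\
&\le-\int(z\cdot\nabla V_1)|v|^2dz+CK\|f\|X .
\end{align*}
The origin may be placed at any boundary point. Use two points, the line through which misses $\overline{2B}$. On $2B\times(0,1)$ the two fields $x^0$ differ by at least a constant, and so
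\begin{equation}\label{eq:mor}
K^2\|u\|^2_{L^2(2B\times(0,1))}\le C\|\nabla V_1\|_\infty X^2+CK\|f\|X .
\end{equation}

Let $\Lambda$ be the multiplier $1/s_k$. Since $u(\cdot,t)=e^{-t\Lambda}\Lambda^{-1}\vp$, we have
\[
v=\frac{\Pi}{\cosh t\Lambda}\,u(\cdot,t)+\Big(\Pi\,\frac{\tanh t\Lambda}{\Lambda}+S^0\Big)\vp,\qquad0<t<\ell/3 .
\]
Here $|t/s_k|\le1$ on $\mathcal G$. The symbol of the first multiplier has derivatives of order $n$ of size $O(\rho^{-n})$. As in Lemma \ref{lem:mult}, its kernel and the gradient of its kernel have $L^1$ norm $O(K^{-\infty})$ outside any fixed neighbourhood of $0$. Also $|u(\cdot,t)|\le C\|\vp\|$ outside $2B$. The symbol of the second multiplier is $O(\ell/(1+|\xi|/K))$. Thus
$X\le C\|u(\cdot,t)\|_{L^2(2B)}+C\ell\|\vp\|$, where $\ell\|\vp\|\le\ell\|f\|+CK^{-\delta}X$.

We square this, average in $t$, and use \eqref{eq:moll} and \eqref{eq:mor}. The result is
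\[
X^2\le CK^{-\delta}X^2+C(\rho/K)^{1/2}\|f\|X+C\ell^2\|f\|^2 .
\]
Hence $\|v\|_{L^2(B)}\le C(\rho/K)^{1/2}\|f\|$, and by density this holds for all $f\in L^2(B)$. By \eqref{eq:moll} the term $(V-V_1)v$ can be absorbed, so the same bound holds with $V$ in place of $V_1$. Since $T=V+VS(1-VS)^{-1}V$ and $K^\beta\le(K\rho)^{1/2}$, the claim follows.
\end{proof}

\section{Analysis of the Born terms}\label{sec:born}

\subsection{Single scattering}

Let $u_1=\la e_x,Ve_y\ra$, and define $m_K^1$ as $m_K$ with $u_1$ in place of $u_s$. The following is the ergodicity argument of \cite{LPS,HLP}.

\begin{proposition}\label{prop:born}
For $K\ge2$ we have $\E|m_K^1(x,y)-m_0(x,y)|^2\le C/K$, uniformly on compact sets of admissible pairs.
\end{proposition}

\begin{proof}
Put $Z(k)=k^{1+\epsilon+p}u_1=k^{1+\epsilon}\la\lambda,\alpha e^{ik\phi}\ra$. Here $\alpha\in C_0^\infty$ is real, equals $(4\pi^2|x-z||y-z|)^{-1}$ on $\overline D$, and is supported where $\nabla\phi\ne0$. By Lemma \ref{lem:field}(d), for $k\ge k'$,
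\[
\E Z(k)\overline{Z(k')}=(k'/k)^{1+\epsilon}\int e^{i(k-k')\phi}\alpha_k\alpha\,dz .
\]
The same formula with $k+k'$ in the exponent gives $\E Z(k)Z(k')$. Hence $\E|Z(k)|^2=m_0+O(1/k)$, and an integration by parts bounds both correlations by $C(1+|k-k'|)^{-1}$. Since $Z$ is Gaussian,
\[
\operatorname{Cov}(|Z(k)|^2,|Z(k')|^2)=|\E Z(k)\overline{Z(k')}|^2+|\E Z(k)Z(k')|^2 .
\]
Integration over $[1,K]^2$ proves the claim.
\end{proof}

\subsection{Multiple scattering away from glancing}

The next estimate shows that every term of \eqref{eq:phi0} carries the factor $K^{-1-\epsilon}$ of single scattering. This is what removes the dependence of the range of $p$ on $\epsilon$.

\begin{proposition}\label{prop:chaos}
Let $e=\alpha e^{ik\psi}$ and $e'=\alpha'e^{ik\psi'}$, where $\alpha,\alpha',\psi,\psi'$ range over a bounded subset of $C^\infty(\overline B)$. Assume that $\psi,\psi'$ are real and that $|\nabla(\psi+\psi')|\ge c>0$ on $\overline D$. Then for $n\ge1$, $q<\infty$ and $\eta>0$,
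\[
\|\la e,(\lambda S^0)^{n-1}\lambda e'\ra\|_{L^q(\Omega)}\le CK^{\eta-1-\epsilon}\,\ell^{\,n-1}.
\]
\end{proposition}

\begin{proof}
All $L^q$ norms are equivalent on Gaussian polynomials of degree at most $n$ \cite[Ch.\ 5]{Janson}, so we take $q=2$. Choose $\chi\in C_0^\infty(B)$ equal to $1$ on $\overline D$, with $|\nabla(\psi+\psi')|\ge c/2$ on its support. Write
\[
\mathcal B(h_1,\dots,h_n)=\la e,h_1S^0h_2\cdots S^0h_ne'\ra .
\]
This form has an integrable kernel on $B^n$. Wick's formula \cite[Ch.\ 3]{Janson} states that
\[
\prod_{j=1}^n\lambda(z_j)=\sum_{J\subset\{1,\dots,n\}}\Big(\E\prod_{j\notin J}\lambda(z_j)\Big)\;{:}\prod_{j\in J}\lambda(z_j){:}\ .
\]
It expresses $\mathcal B(\lambda,\dots,\lambda)$ as a sum of terms $X_J=\int f_J\;{:}\prod_{j\in J}\lambda(z_j){:}$, where
\[
\hat f_J((\xi_j)_{j\in J})=\E\,\mathcal B(h_1,\dots,h_n),\qquad
h_j=\begin{cases}\chi e^{-i\xi_j\cdot z},&j\in J,\\ \lambda,&j\notin J.\end{cases}
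\]
By Lemma \ref{lem:field}(b),
\begin{equation}\label{eq:wick}
\E|X_J|^2\le|J|!\,(C_\lambda^{\otimes J}f_J,f_J)\le C\int|\hat f_J|^2\prod_{j\in J}\frac{d\xi_j}{(1+|\xi_j|^2)^{1+\epsilon}} .
\end{equation}
Each factor of this measure has finite mass. Let $N=K^{1-\eta}$.

Consider first the region where $|\xi_j|\ge N$ for a given $j\in J$. As a function of $\xi_j$, the quantity $\mathcal B(h_1,\dots,h_n)$ is the Fourier transform of $\chi ww'$, where
\[
w=S^0h_{j-1}\cdots S^0h_1e,\qquad w'=S^0h_{j+1}\cdots S^0h_ne' .
\]
By Lemma \ref{lem:mult},
\[
\|\chi ww'\|\le C\|w\|_{L^4(B)}\|w'\|_{L^4(B)}\le C(K^\eta\ell)^{n-1}(1+\|\lambda\|_\infty)^{n-1}.
\]
We apply Jensen's inequality, and then Plancherel's theorem in $\xi_j$. The region contributes at most $CN^{-2-2\epsilon}(K^\eta\ell)^{2n-2}$ to \eqref{eq:wick}.

Now suppose that $|\xi_j|\le N$ for all $j\in J$, which includes the case $J=\emptyset$. Substitute $z_j=z+v_j$ with $v_1=0$. Then
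\[
\hat f_J=\int\prod_{j<n}\kappa(v_j-v_{j+1})\int e^{ik(\psi(z)+\psi'(z+v_n))}g(z,v)\,dz\,dv ,
\]
where $g=\alpha(z)\alpha'(z+v_n)\,\E\prod_jh_j(z+v_j)$. The moments of $\lambda$ are sums of products of covariances, so Lemma \ref{lem:field}(a) gives $|\p_z^\gamma g|\le C_\gamma N^{|\gamma|}$. If $|v_n|$ is less than a small constant, the phase has no critical point in $\supp\chi$, and each integration by parts in $z$ gains $N/K=K^{-\eta}$. Otherwise some $|v_j-v_{j+1}|$ is bounded below, and \eqref{eq:kernel} applies with an arbitrarily large power of $|z|$. Thus $\hat f_J=O(K^{-\infty})$ in this region. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

Fix $0\le s<\min(\epsilon,1)$ and let $\Omega_R=\{\|\lambda\|_{C^s}\le R\}$. These events exhaust $\Omega$ up to a null set. We write $X\prec Y$ if
\[
\|X\|_{L^q(\Omega_R)}\le C_{q,\eta,R}K^\eta Y
\]
for all $q<\infty$, $\eta>0$ and $K\ge K_0(R)$, uniformly in $k\in[K,2K]$ and on compact sets of admissible pairs. Put $A=K^{\beta-1-\epsilon}$, which is the size of $u_1$. Then
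\begin{equation}\label{eq:key}
\la e_x,\vp_y^0\ra-u_1\prec AK^{-\delta},\qquad\quad
\widehat{\vp_y^0}(\xi)\prec A\quad\text{uniformly for }\xi\in\mathcal G .
\end{equation}
Indeed, on $\Omega_R$ the sum of the terms with $n>n_1$ in \eqref{eq:phi0} is $O(K^{\beta-n_1\delta})$, which is negligible for large $n_1$. To the other terms we apply Proposition \ref{prop:chaos} with $e'=e_y$, and with $e=e_x$ or $e=e^{-i\xi\cdot z}$. In the second case the phase condition holds because $|\xi|/k\to1$, whereas $\max_{\overline D}|\nabla_z|z-y||<1$.

\section{Convergence of the measurement}\label{sec:conv}

\subsection{The glancing part}

\begin{proposition}\label{prop:point}
If $\beta<\min(1,\frac12+\frac\epsilon4)$, then $u_s-u_1\prec AK^{-c}$ for some $c>0$.
\end{proposition}

\begin{proof}
The hypothesis allows us to choose $r<\epsilon/2$, and we take $s=r$. By \eqref{eq:split} and the symmetry of $T$,
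\[
\la e_x,\vp_y-\vp_y^0\ra=\la\vp_x,S\Pi\vp_y^0\ra
=\la\vp_x^0,S\Pi\vp_y^0\ra+\la TS\Pi\vp_x^0,S\Pi\vp_y^0\ra .
\]
For $1\le q<2$ we have $\int_{\mathcal G}|s_k|^q\le C_q(K\rho)^{1-q/2}$. With $q=1$, \eqref{eq:key} shows that the first term is $\prec A^2(K\rho)^{1/2}$. The Hausdorff--Young inequality gives
\[
\|S\Pi\vp_y^0\|_{L^2(B)}\le C\|s_k\widehat{\vp_y^0}\|_{L^q(\mathcal G)}\prec A(K\rho)^{1/q-1/2}.
\]
Taking $q$ close to $2$, we get $\|S\Pi\vp_y^0\|_{L^2(B)}\prec A$, and likewise for $x$. By Proposition \ref{prop:T},
\[
\la e_x,\vp_y-\vp_y^0\ra\prec A^2K^{1/2}\rho^{3/2}=AK^{2r-\epsilon-\delta}\le AK^{-\delta}.
\]
Together with \eqref{eq:key}, this proves the claim.
\end{proof}

\begin{proposition}\label{prop:mean}
Let $\beta<1$ and $y\in\hs$. Let $W$ be a compact set of points $x$ for which $(x,y)$ is admissible. Then for some $c>0$,
\[
\frac1K\int_K^{2K}\int_W|u_s-u_1|^2\,dx\,dk\prec A^2K^{-c}.
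\]
\end{proposition}

\begin{proof}
Take $s=0$ and $r>(1+\beta)/2$. Let $\tau(z)=\min(|z-y|,R_2)$, with $R_2$ so large that $\tau=|z-y|$ on $B$. Because $y_3>0$, its Lipschitz constant is less than $1$. With the notation of the proof of Proposition \ref{prop:sum}, put
\[
F_k=e^{-ik\tau}\Pi\vp_y^0=\widetilde\Pi\,(1-V\widetilde{S^0})^{-1}\frac V{2\pi\tau}.
\]
We claim that
\begin{equation}\label{eq:F}
\|F_k\|+\rho\|\p_kF_k\|\prec A(K\rho)^{1/2}.
\end{equation}
The bound for $\|F_k\|$ follows from \eqref{eq:key}, since $|\mathcal G|\le CK\rho$. By \eqref{eq:kernel} and Schur's test,
\[
\|\p_k^j(V\widetilde{S^0})\|\le C_jK^{1+\beta}\rho^{-2-j}\le C_j\rho^{-j},\qquad\|\p_k^j\widetilde\Pi\|\le C_jK\rho^{-j}.
\]
So $\rho^j\|\p_k^jF_k\|\le C_jK^2$ on $\Omega_R$ for every $j$. Let $M_j$ be the supremum over $k$ of the norm of $\rho^j\p_k^jF_k$ in $L^q(\Omega_R;L^2)$. The Landau--Kolmogorov inequality on intervals of length $\rho$ gives $M_1\le C_j(M_0+M_0^{1-1/j}M_j^{1/j})$. Taking $j$ large proves \eqref{eq:F}.

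On an interval $I=[k_0,k_0+\rho]\subset[K,2K]$, write $F_k=F_{k_0}+\int_{k_0}^k\p_tF_t\,dt$. We apply Proposition \ref{prop:sum} to $F_{k_0}$ and to each $\p_tF_t$, once with $V$ and once with $V=0$. By \eqref{eq:split} and Minkowski's inequality,
\[
\int_I[\vp_y-\vp_y^0]^2dk\le C\Big(\frac\rho K\Big)^\gamma\Big(\|F_{k_0}\|+\int_I\|\p_tF_t\|\,dt\Big)^2\prec\Big(\frac\rho K\Big)^\gamma A^2K\rho .
\]
Summing over $O(K/\rho)$ intervals, we obtain
\[
\int_K^{2K}[\vp_y-\vp_y^0]^2dk\prec(\rho/K)^\gamma A^2K^2 .
\]
Next we apply Lemma \ref{lem:subexp} with $f=VS\Pi\vp_y^0$, whose norm on $\Omega_R$ is bounded by a power of $K$. Since $\rho=o(K)$, Lemma \ref{lem:near} gives
\[
\int_W|\la e_x,\vp_y-\vp_y^0\ra|^2dx\le CK^{-1}[\vp_y-\vp_y^0]^2+Ce^{-cK}.
\]
The last two estimates and \eqref{eq:key} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}]
By Proposition \ref{prop:born}, the series $\sum_n|m^1_{n^2}-m_0|^2$ converges almost surely. This holds for a fixed pair, and also after integration over $x\in W$. Since $(K-1)m_K^1$ increases with $K$ and $(n+1)^2/n^2\to1$, all the assertions hold for $m_K^1$.

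Let $X_j(x)=2^{-j}\int_{2^j}^{2^{j+1}}k^{2(1+\epsilon+p)}|u_s-u_1|^2dk$. Each $X_j$ is bounded on $W$, by continuity. By Proposition \ref{prop:mean}, $\sum_j\int_WX_j\,dx<\infty$ almost surely on each $\Omega_R$, and hence almost surely. In case (ii), Proposition \ref{prop:point} similarly gives $\sum_jX_j(x)<\infty$ almost surely for a fixed pair. By the triangle inequality, for $K\ge2$,
\[
\big|m_K^{1/2}-(m_K^1)^{1/2}\big|^2\le\frac CK\sum_{2^j\le K}2^jX_j .
\]
The right-hand side tends to zero in each of the required senses. Countably many sets $W$ exhaust the admissible $x$. Formula \eqref{eq:n0} is \eqref{eq:m0} with $x=y$.
\end{proof}

\subsection{Failure for $p\le-1$}\label{sec:failure}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the field.} Choose non-zero $\chi_1,\chi_2,\chi_3\in C_0^\infty(D)$ with values in $[0,1]$, such that $\chi_{j+1}=1$ on $\supp\chi_j$. We also require $|\p^\gamma\chi_3|\le C_{\gamma,\eta}\chi_3^{1-\eta}$ for all $0<\eta<1$, which holds for the usual exponential cutoffs. Let $Y$ be the centered Gaussian field with covariance $(1-\Delta)^{-1-\epsilon}$, and let $M$ be an independent standard normal variable. Put
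\[
\lambda=\mu-M\chi_3,\qquad\mu=\chi_1Y .
\]
The local strength is $\chi_1^2$, so $\int_Wm_0\,dx>0$.

The covariance of the Littlewood--Paley piece $\Delta_j\mu$ has trace $O(2^{-2j\epsilon})$ and norm $O(2^{-2j-2j\epsilon})$. Hence $2^{2j\epsilon}\|\Delta_j\mu\|^2$ has bounded mean and variance $O(2^{-2j})$, and $\mu$ belongs almost surely to the Besov space $B^\epsilon_{2,\infty}$. Fix $R\ge1$ such that $\|\mu\|_\infty+\|\mu\|_{B^\epsilon_{2,\infty}}\le R$ with positive probability. We show that on this event, if $M\ge2R$,
\begin{equation}\label{eq:goal}
\limsup_{k\to\infty}k^{2(1+\epsilon+p)}\int_W|u_s|^2dx\le CM^{-3}.
\end{equation}
Here and below $C$ is independent of $M$. Since $M$ is unbounded and independent of $\mu$, this proves the theorem. Put $t=k^{-1-p}\ge1$. Then $V=kt\lambda\le0$.

\emph{Step 2: an a priori estimate.} Let $\vp=f+VS\vp$, where $f=0$ wherever $V=0$. Put $v=S\vp$ and $Q=\int|f|^2/|V|$. Since $\re s_k\ge0$,
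\[
0\le\re(v,\vp)=\re(v,f)-\int|V||v|^2 .
\]
The Cauchy--Schwarz inequality gives $\int|V||v|^2\le Q$ and $|(v,f)|\le Q$. Hence $[\vp]^2\le Q$ and $\|\vp\|^2\le4\|V\|_\infty Q$. For large $k$, Lemma \ref{lem:near} yields
\begin{equation}\label{eq:Q}
\int_W|\la e_x,\vp\ra|^2dx\le CQ/k .
\end{equation}

\emph{Step 3: an approximate solution.} Let $\tau=|z-y|$, $\alpha=1/(2\pi\tau)$ and $q=\tau/y_3$. Fix $\theta$ with $\max_{\overline B}|\nabla\tau|<\theta<1$. Choose $\varsigma\in C_0^\infty(\R^2)$ equal to $i(1-|\xi|^2)^{-1/2}$ for $|\xi|\le\theta$. Then $\varsigma(\nabla\tau)=iq$ on $B$. Define
\begin{align*}
\mathcal Eh&=e^{-ik\tau}\varsigma(-i\nabla/k)(e^{ik\tau}h)-\varsigma(\nabla\tau)h\\
&=\int\check\varsigma(v)\big(e^{ik(\tau(z-v/k)-\tau(z))}h(z-v/k)-e^{-iv\cdot\nabla\tau(z)}h(z)\big)dv .
\end{align*}
Thus $\mathcal E$ is a superposition of translations followed by multiplications by smooth functions. By Taylor's formula, $k\mathcal E$ is such a superposition applied to $h$ and $\nabla h$. In both cases the integral of each $C^n$ norm of the multipliers is bounded uniformly in $k$.

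Let $\nu=t\lambda/(1-iqt\lambda)$, and let $\nu_0$ be the same expression with $\mu=0$. Both are bounded by $1$. By the condition on $\chi_3$, every derivative of $\nu_0$ is $O_{M,\eta}(k^\eta)$ for all $\eta>0$. The difference is
\[
\nu_1=\nu-\nu_0=\frac1{tM^2}\cdot\frac{\mu}{\big(\frac1{tM}+iq\big)\big(\frac1{tM}+iq(1-\frac\mu M)\big)} .
\]
Composition with smooth functions preserves bounded subsets of $L^\infty\cap B^\epsilon_{2,\infty}$ locally \cite[Ch.\ 5]{RS}. Therefore $\|\nu_1\|_{B^\epsilon_{2,\infty}}\le C/(tM^2)$.

Fix an integer $J\ge\epsilon-p$. Let $P$ be a smooth frequency cutoff to $|\xi|\le c_0k$, equal to $1$ for $|\xi|\le c_0k/2$, with $c_0$ small. Put
\[
\tilde\nu=\nu_0+\chi_2P\nu_1,\qquad h=\sum_{j=0}^{J-1}(\mathcal E\tilde\nu)^j\alpha,\qquad h_J=(\mathcal E\tilde\nu)^J\alpha,\qquad\tilde\vp=ke^{ik\tau}\tilde\nu h .
\]
Then $\|\tilde\nu\|_\infty+\|h\|_\infty\le C$. The function $k^Jh_J$ is a superposition of products of $J$ translates of $\tilde\nu$, with bounded coefficients and at most $J$ derivatives in total. By the inequalities of H\"older and Gagliardo--Nirenberg, $\|h_J\|\le Ck^{-J}\|\tilde\nu\|_{H^J}$. Consequently, for large $k$,
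\begin{equation}\label{eq:err}
\|\nu-\tilde\nu\|+\|h_J\|\le Ck^{-\epsilon}\|\nu_1\|_{B^\epsilon_{2,\infty}}+O_M(k^{1/2-J})\le\frac{Ck^{-\epsilon}}{tM^2}.
\end{equation}

\emph{Step 4: conclusion.} Up to errors $O(k^{-\infty})$, each of the operators $\mathcal E$, $\nu_0$ and $\chi_2$ enlarges the Fourier support by at most $k^{1/2}$. So $\tilde\nu h$ has frequencies in $|\xi|\le(J+1)c_0k$ up to such an error. If $c_0$ is small, non-stationary phase gives two facts. First, $\la e_x,\tilde\vp\ra=O(k^{-\infty})$ on $W$. Second, $\tilde\vp$ has frequencies in $|\xi|\le\theta k$ up to $O(k^{-\infty})$, so that $S\tilde\vp=e^{ik\tau}(iq+\mathcal E)(\tilde\nu h)+O(k^{-\infty})$ on $B$.

Since $\alpha+\mathcal E\tilde\nu h=h+h_J$, the function $\vp=\vp_y-\tilde\vp$ solves $\vp=f+VS\vp$ with
\[
f=V(e_y+S\tilde\vp)-\tilde\vp=ke^{ik\tau}\Big((1-iqt\lambda)(\nu-\tilde\nu)h+t\lambda\big(h_J+O(k^{-\infty})\big)\Big).
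\]
On $\supp(\nu-\tilde\nu)\subset\supp\chi_2$ we have $M/2\le|\lambda|\le2M$. Hence \eqref{eq:err} gives $Q\le Ck^{1-2\epsilon}t^{-1}M^{-3}$. As $k^{2(1+\epsilon+p)}=k^{2\epsilon}t^{-2}$, the estimate \eqref{eq:Q} proves \eqref{eq:goal}.
\end{proof}

\section{Recovery of the local strength}\label{sec:recover}

\begin{proof}[Proof of Theorem \ref{thm:aniso}]
The formula \eqref{eq:m0} is linear in $a$. So let $a$ be the difference of two principal symbols, homogeneous of degree $-d$ with $d=2+2\epsilon$. Suppose that $m_0$ vanishes near $(y_0,y_0)$ for some $y_0\in U$. We show that $a(z,z-y')=0$ for all $z$ and all $y'$ in a small disc around $y_0'$.

\emph{Step 1: raising the receiver.} Write $y=(y',t)$ and $x=(y'-q/s,1/s)$, where $q\in\R^2$ and $s,t>0$. Put
\[
w=z-y',\qquad\varrho=(|w|^2+t^2)^{1/2},\qquad h=q+sw,\qquad\la h\ra=(1+h\cdot h)^{1/2}.
\]
Then $16\pi^4s^{-2}m_0(x,y)$ equals
\[
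\Phi(q,s,t)=\int\frac{a\big(z,\,h/\la h\ra+w/\varrho\big)}{\la h\ra^2\varrho^2}\,dz .
\]
Since $w\neq0$ on $\overline D$, this function is smooth near each point with $q=0$, $s\ge0$, $t>0$. At $q=0$ the second argument of $a$ is a positive multiple of $w$. By the homogeneity of $a$ and its $\xi$-derivatives, each $\p_q^\gamma\Phi(0,s,t)$ is therefore real-analytic in $(s,t)$. It vanishes on an open set, and so identically. Thus, for every $t>0$, the Taylor series of $\Phi$ in $(q,s)$ at the origin is zero. This series is obtained by expanding
\[
\sum_{j\ge0}\frac1{j!}\int\la h\ra^{-2-j}\,\varrho^{d+j-2}\,\big((h\cdot\nabla_\xi)^ja\big)(z,w)\,dz ,
\]
where $\nabla_\xi$ acts only on $a$.

\emph{Step 2: null directions.} Let $\mathbf n$ be one of the vectors $(1,\pm i)$, and write $L=\mathbf n\cdot\nabla$ for differentiation in $\xi$ or in $w$. For smooth $\psi=\psi(w)$ define the functions of $y'$
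\[
I_n(\psi)=\int(L^na)(z,z-y')\,\psi(z-y')\,dz .
\]
They satisfy
\begin{equation}\label{eq:shift}
-\mathbf n\cdot\nabla_{y'}I_n(\psi)=I_{n+1}(\psi)+I_n(L\psi).
\end{equation}
Substitute $q=\zeta\mathbf n$ in the Taylor series. Then $h\cdot h=2\zeta s\,\mathbf n\cdot w+s^2|w|^2$. By Euler's identity, $(w\cdot\nabla_\xi L^na)(z,w)=-(d+n)L^na(z,w)$. The coefficients of $\zeta^n$ and $\zeta^ns$ now give, for all $t>0$,
\begin{gather}
I_n(\varrho^{d+n-2})=0,\label{eq:c0}\\
(d+n)I_n(\varrho^{d+n-1})+n(n+1)I_{n-1}\big((\mathbf n\cdot w)\varrho^{d+n-3}\big)=0.\label{eq:c1}
\end{gather}
The last term is absent when $n=0$.

We prove by induction on $n$ that $I_n(\psi)=0$ for all radial $\psi$. We have $L\varrho^{d+n-1}=(d+n-1)(\mathbf n\cdot w)\varrho^{d+n-3}$. So the induction hypothesis and \eqref{eq:shift} turn \eqref{eq:c1} into
\[
\Big(d+n-\frac{n(n+1)}{d+n-1}\Big)I_n(\varrho^{d+n-1})=0 .
\]
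The coefficient is positive because $d>1$. Together with \eqref{eq:c0}, this gives $I_n(\varrho^\nu)=0$ for $\nu=d+n-2$ and for $\nu=d+n-1$. At least one of these exponents is not an even integer. For that exponent, all coefficients in the binomial expansion of $(t^2+|w|^2)^{\nu/2}$ for large $t$ are non-zero. Hence $I_n(|w|^{2l})=0$ for all $l\ge0$, and the Weierstrass theorem completes the induction.

\emph{Step 3: conclusion.} By \eqref{eq:shift} and induction on $j$, we have $I_n(L^j\psi)=0$ for all $n$ and $j$ and all radial $\psi$. Taking $n=0$ and $\psi=|w|^{2j+2l}$ gives
\[
\int a(z,w)\,(w_1\pm iw_2)^j|w|^{2l}\,dz=0,\qquad j,l\ge0 .
\]
These polynomials span all polynomials in $w$, so $a(z,z-y')=0$ for all $z$. Thus $b$ is determined on $\Sigma_U$.

For each $z\in\overline D$, the visible directions form a non-empty open subset of $\Sone$, which proves (a). In case (b) they form all of $\Sone$. Finally, $\nabla\phi(z)$ is a positive multiple of $z-z_0$ for some $z_0\in[x',y']$. If $U'$ is convex, then $z_0\in U'$, so \eqref{eq:m0} involves only $b|_{\Sigma_U}$.
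\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:back}]
Let $b=b(z)$ be a difference of two local strengths, with $n_0=0$ on $U$. By \eqref{eq:n0}, $n_0$ is analytic in $x_3>0$. Letting $x_3\to\infty$ in $x_3^{2-2\epsilon}n_0$, we get $\int b(z)|z-x'|^{-2-2\epsilon}dz=0$ on $U'$. Repeated application of $\Delta_{x'}$ gives the same with the exponents $-2-2\epsilon-2j$, $j\ge0$. By the Weierstrass theorem, $\int b(z)e^{-|z-x'|^2}dz=0$ on $U'$. This convolution is analytic in $x'$, so it vanishes everywhere, and $b=0$.

For the second assertion, let $0\ne f\in C_0^\infty(D)$ and put
\[
b_*(z,\theta)=(\theta\cdot\nabla)(\theta^\perp\cdot\nabla)f(z).
\]
This is a quadratic form in $\theta$ that is not identically zero. For all $x'$ and all $t>0$,
\[
\int_{\Sone}b_*(x'+t\theta,\theta)\,d\theta=\p_t\int_{\Sone}\theta^\perp\cdot\nabla f(x'+t\theta)\,d\theta=0 .
\]
Hence $b_*$ contributes nothing to \eqref{eq:n0}. Take $f$ small and $\chi=1$ on $\supp f$. By Section \ref{sec:examples}, there are fields with local strengths $\chi^2(1\pm b_*)=\chi^2|\theta|^2\pm b_*$, and they have the same $n_0$.
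\end{proof}

\begin{remark}
The question in \cite[Remark 7.3]{HLP} concerns the individual Born terms $u_n=\la e_x,(VS)^{n-1}Ve_y\ra$. For $p>-\frac12$, the bound $\|S\|_{L^2(B)\to L^2(B)}\le Ck^{-1/2}$ of \cite[Prop.\ 4.5]{HLP} can replace Proposition \ref{prop:T}. The proof of Proposition \ref{prop:point} then applies uniformly to $\zeta\lambda$ for complex $|\zeta|=1$. Cauchy's formula in $\zeta$ gives $u_n\prec AK^{-c}$ for each $n\ge2$, so the weighted frequency average of each $|u_n|^2$ tends to zero almost surely.

Two questions remain open. For $\epsilon<2$ and $-1<p\le-\frac12-\frac\epsilon4$, we have not excluded a null set of exceptional receivers. In that range, $n_0(y)$ is obtained by averaging the measurement over receivers near $y$ and then shrinking the set of receivers. For $p=-1$, we do not know whether the measurement converges to some other limit.
\end{remark}

\end{document}
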